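\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Conjecture}{Conjecture}

\title[Betti numbers of large diagonal subalgebras]
{Betti numbers of large diagonal subalgebras and Veronese subrings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Betti numbers of large diagonal subalgebras and Veronese subrings
of a graded domain are asymptotically normally distributed, provided the associated
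projective variety has odd dimension, or has dimension at least four and the second
coefficient of its Hilbert polynomial is non-zero. Ein, Erman and Lazarsfeld
conjectured such a law for each single row of the Betti table. We disprove their
conjecture, already for $\PP^2\times\PP^2$, and prove it for the middle row of every
smooth threefold.
\end{abstract}

\maketitle

\section*{Introduction}
Let $K$ be an algebraically closed field and $A$ a standard graded $K$-domain such
that $X=\Proj A$ has dimension $n\geq 1$. This article is concerned with the minimal
free resolution of the Veronese subring
$$A^{(d)}=\bigoplus_{i\geq 0}A_{id}$$
for large $d$. Large diagonals of a standard bigraded domain $R$ are rings of this
kind, since the $(da,db)$-diagonal $\bigoplus_{i}R_{(ida,idb)}$ is the $d$-th Veronese
subring of the $(a,b)$-diagonal.

The resolution of the residue field over these rings is well understood. Large Veronese
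subrings are Koszul by Backelin \cite{Ba}, and so are large diagonals by Conca, Herzog,
Trung and Valla \cite{CHTV}. Blum \cite{Bl} proved that every diagonal of a bigraded
Koszul algebra is Koszul. In all these cases the Hilbert series determines the Betti
numbers of $K$. Much less is known about the finite resolution of $A^{(d)}$ over the
polynomial ring $\Sym(A_d)$ in $N=\dim_KA_d$ variables. Its Betti numbers are
$$k_{p,q}=\dim_K\Tor_p^{\Sym(A_d)}(A^{(d)},K)_{p+q}
\qquad\text{and}\qquad \beta_p=\sum_qk_{p,q}.$$
For smooth complex varieties, Ein and Lazarsfeld \cite{EL} discovered that each of the
rows $q=1,\ldots,n$ of the Betti table is non-zero for almost all $p$, and Park \cite{P}
proved the complementary vanishing theorem. So for $n\geq2$ the rows overlap, and the
Betti numbers can no longer be read off from the Hilbert series.

The main conjecture about the size of these numbers is due to Ein, Erman and Lazarsfeld
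\cite{EEL}; see also the survey \cite{EL2}. We say that a sequence of integers $p=p(d)$
has \emph{position} $\tau\in\mathbb R$ if $(2p-N)/\sqrt N\to\tau$ for $d\to\infty$.

\begin{Conjecture}[Ein, Erman, Lazarsfeld]
Let $X$ be smooth and $1\leq q\leq n$. There is a function $F_q(d)$ such that
$F_q(d)\,k_{p,q}\to e^{-\tau^2/2}$ for every $\tau$ and every sequence $p$ of position
$\tau$.
\end{Conjecture}

In \cite{EEL} this is proved for curves and for a model of random Betti tables. Erman and
Yang \cite{EY} proved an analogue for random flag complexes, and Bruce, Erman, Goldstein
and Yang \cite{BEGY} collected data for $\PP^2$. Bruce \cite{Br} studied a variant for
Hirzebruch surfaces in which the line bundle grows in a direction that is not ample. To
our knowledge, no case of the conjecture with $n\geq2$ has been decided.

Our main result (Theorem \ref{main}) is that the Betti numbers $\beta_p$ obey the normal
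law whenever $n$ is odd, and also for even $n\geq4$ unless the second coefficient of the
Hilbert polynomial vanishes. Here $X$ may be singular and the characteristic is arbitrary.
This covers the Veronese embeddings of $\PP^n$ for all $n\neq 2$.

In contrast, the conjecture itself is false (Theorem \ref{false}). It fails in the row
$q=n$ for the $(d,d)$-diagonals of $K[x_0,x_1,x_2,y_0,y_1,y_2]$, and for every smooth
variety of dimension $n\geq10$ with $H^{n-1}(\OO_X)=H^n(\OO_X)=0$. It is true for $q=2$ on
every smooth threefold, where we find
$$k_{p,2}\sim 2^{N-3}\sqrt{2N/\pi}\;e^{-\tau^2/2}.$$
For smooth surfaces we obtain the leading term of $\beta_p$ when $p/N$ tends to a limit
different from $0$, $1/2$ and $1$. This does not decide the conjecture for surfaces, and
for $n\geq 4$ we do not determine which rows satisfy it.

The article is organized as follows. Section 1 fixes notation and collects standard facts
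on Koszul homology. In Section 2 we prove the main result. The idea is to pass to the Segre
product with a projective line, where the rate of change of the Betti numbers with $p$ is
controlled by the degree of a vector bundle on $\PP^1$. Section 3 contains the
counterexamples. In Section 4 we apply the methods to surfaces, threefolds and polynomial
rings, and in Section 5 we translate the main result to normal semigroup rings.

\section{Notation}
We keep the notation of the introduction and write $\sum_{m=0}^nc_mt^m$ for the Hilbert
polynomial of $A$. Throughout, $d$ is so large that $A_i=H^0(\OO_X(i))$ and
$H^j(\OO_X(i))=0$ for all $i\geq d$ and $j>0$. We set
$$L=\OO_X(d),\qquad W=A_d,\qquad N=\dim W\sim c_nd^n,\qquad p_0=\lfloor N/2\rfloor .$$
All limits are taken for $d\to\infty$. Constants implied by the $O$-notation may depend on
$A$ and on parameters which have been fixed, but not on $d$. By Stirling's formula,
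\begin{equation}\label{stirling}
\binom Np\Big/\binom N{p_0}\longrightarrow e^{-\tau^2/2}
\qquad\text{if $p$ has position $\tau$.}
\end{equation}

Let $V$ and $B$ be finite dimensional vector spaces, $v=\dim V$, and let $V\otimes B\to C$
be a linear map. We call this a \emph{pairing}; usually it is a multiplication map. Let
$Z_p(V,B)$ be the kernel of the Koszul differential
$$\partial\colon\ext^pV\otimes B\longrightarrow\ext^{p-1}V\otimes C,$$
and for $0\leq p\leq v$ put
$$\zeta_p(V,B)=\dim Z_p(V,B)\Big/\binom vp .$$
Then $0\leq\zeta_p(V,B)\leq\dim B$. These numbers are additive in direct sums of pairings
with the same $V$. They do not change if $C$ is embedded into a larger space, and they do
not increase if $B$ is replaced by a subspace. Since $\Tor$ is Koszul homology, we have
$k_{p,0}=0$ for $p>0$ and, for $q\geq1$,
\begin{equation}\label{koszul}
\frac{k_{p,q}}{\binom Np}=\zeta_p(W,A_{qd})
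-\frac{N-p}{p+1}\Bigl(\dim A_{(q-1)d}-\zeta_{p+1}(W,A_{(q-1)d})\Bigr).
\end{equation}

Let $M$ be the kernel of the evaluation map $W\otimes\OO_X\to L$. This is a vector bundle
of rank $N-1$ with determinant $L^{-1}$, and there are exact sequences
\begin{equation}\label{wedge}
0\to\ext^pM\to\ext^pW\otimes\OO_X\to\ext^{p-1}M\otimes L\to0 .
\end{equation}
They show that $H^0(\ext^pM\otimes F)=Z_p(W,H^0(F))$ for every line bundle $F$. The next
lemma is well known (see \cite{G} and \cite{EL}).

\begin{Lemma}\label{rows}
\begin{enumerate}
\item[(a)] One has $k_{p,q}=0$ for $q\geq n+2$, and
$k_{p,n+1}\leq h^n(\OO_X)\binom N{p+n+1}$.
\item[(b)] If $X$ is smooth and $n\geq2$, then
$$k_{p,n}\leq\dim Z_{N-1-n-p}\bigl(W,H^0(\omega_X\otimes L)\bigr)
+h^{n-1}(\OO_X)\binom N{p+n}.$$
Equality holds if $H^{n-1}(\OO_X)=H^n(\OO_X)=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The positive powers of $L$ have no higher cohomology. Hence \eqref{wedge} gives
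$$k_{p,q}=h^1(\ext^{p+1}M\otimes L^{q-1})=\dots=h^{q-1}(\ext^{p+q-1}M\otimes L)$$
for $q\geq2$. The last group occurs in the exact sequence
\begin{multline*}
\ext^{p+q}W\otimes H^{q-1}(\OO_X)\to H^{q-1}(\ext^{p+q-1}M\otimes L)\\
\to H^q(\ext^{p+q}M)\to\ext^{p+q}W\otimes H^q(\OO_X).
\end{multline*}
This proves (a). Part (b) follows because $H^n(\ext^{p+n}M)$ is Serre dual to
$H^0(\ext^{N-1-n-p}M\otimes L\otimes\omega_X)$.
\end{proof}

The Hilbert series of $A^{(d)}$ is the rational function
\begin{equation}\label{hilbert}
H(t)=1+\sum_{m=0}^nc_md^m\,G_m(t),\qquad\text{where}\quad G_m(t)=\sum_{i\geq1}i^mt^i .
\end{equation}
For $m\geq1$ the value $G_m(-1)$ is the $m$-th derivative of $-\frac12\tanh(x/2)$ at $x=0$.
It is therefore zero for even $m$ and non-zero for odd $m$.

\begin{Lemma}\label{euler}
If $\theta=j/N$ stays in a compact subset of $(0,1)$, then
$$\sum_q(-1)^qk_{j-q,q}=\binom Nj\Bigl(H\Bigl(\frac{-\theta}{1-\theta}\Bigr)+O(1)\Bigr).$$
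\end{Lemma}

\begin{proof}
By \eqref{hilbert} we have $(1-t)^{n+1}H(t)=\sum_{i=0}^{n+1}h_it^i$ with $h_i=O(N)$. The
left hand side of the claim is, up to sign, the Euler characteristic of the Koszul complex
in degree $j$. It equals the coefficient of $t^j$ in $(1+t)^NH(-t)$, which is
$\sum_i(-1)^ih_i\binom{N-n-1}{j-i}$. It remains to insert
\[
\binom{N-n-1}{j-i}=\binom Nj\bigl(\theta^i(1-\theta)^{n+1-i}+O(1/N)\bigr).\qedhere
\]
\end{proof}

\section{Main result}

\begin{Theorem}\label{main}
Suppose that $n$ is odd, or that $n\geq4$ and $c_{n-1}\neq0$. Then
$$\beta_p/\beta_{p_0}\longrightarrow e^{-\tau^2/2}$$
for every sequence $p$ of position $\tau$.
\end{Theorem}

For smooth $X$ the condition $c_{n-1}\neq0$ says that the canonical class has non-zero
degree. The proof rests on two inequalities for the numbers $\zeta_p$. The first one says
that they decrease with $p$, and the second one that they decrease slowly. For the first
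we use initial terms in the exterior algebra, as in \cite{AHH}.

\begin{Lemma}\label{KK}
For every pairing the numbers $\zeta_p=\zeta_p(V,B)$ satisfy
$\zeta_0\geq\zeta_1\geq\dots\geq\zeta_v$. Moreover, $\zeta_s\geq\zeta_p^{\,s/p}$ for
$1\leq s\leq p\leq v$.
\end{Lemma}

\begin{proof}
Choose bases $e_1,\ldots,e_v$ of $V$ and $b_1,\ldots,b_l$ of $B$. Order the basis elements
$e_S\otimes b_i$ of $\ext^pV\otimes B$ first by $i$ and then lexicographically by $S$. Let
$\Gamma_i$ be the family of all $S$ such that $e_S\otimes b_i$ is the initial term of an
element of $Z_{|S|}(V,B)$. Contraction with the dual basis vector $e_j^*$ anticommutes with
$\partial$. If $j\in S$, it sends an element with initial term $e_S\otimes b_i$ to one with
initial term $e_{S\setminus\{j\}}\otimes b_i$. Thus $\Gamma_i$ is closed under taking subsets.

Let $\delta_{p,i}$ be the proportion of the $p$-subsets of $\{1,\ldots,v\}$ which lie in
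$\Gamma_i$, so that $\zeta_p=\sum_i\delta_{p,i}$. For a family closed under taking subsets,
the Kruskal--Katona theorem in the form of Bollob\'as and Thomason \cite{BT} states that
$\delta_{s,i}\geq\delta_{p,i}^{\,s/p}$ for $1\leq s\leq p$. The sum
$\sum_i\delta_{p,i}^{\,s/p}$ is at least $\zeta_p$ and at least $\zeta_p^{\,s/p}$. Finally,
$\zeta_0=\dim B\geq\zeta_1$.
\end{proof}

The second inequality comes from the Koszul cycles of a sidediagonal module, in the sense of
\cite{Bl}, of the bigraded algebra $A^{(d)}[y_0,y_1]$. We phrase the argument with sheaves.

\begin{Proposition}\label{slow}
Fix $q\geq0$ and let $\zeta_j=\zeta_j(W,A_{qd})$. There is a constant $C$, independent of
$d$, such that
$$\sum_j\binom Nj\binom N{m-j}(m-2j)\,\zeta_j\leq CN\binom{2N}m
\qquad\text{for } 0\leq m\leq 2N.$$
\end{Proposition}

\begin{proof}
On $\tilde X=X\times\PP^1$ consider the line bundles $\tilde L=L\boxtimes\OO(1)$ and
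$F=L^q\boxtimes\OO$. The space $\tilde W=H^0(\tilde L)$ has dimension $2N$. Let $\tilde M$ be
the kernel of $\tilde W\otimes\OO_{\tilde X}\to\tilde L$, and put
$\mathcal G=\ext^m\tilde M\otimes F$. We estimate $h^1(\mathcal G)$ from both sides.

Let $\pi\colon\tilde X\to\PP^1$ be the projection. The evaluation map factors through
$W\otimes\pi^*\OO(1)$, so the Euler sequence on $\PP^1$ induces an exact sequence
$$0\to W\otimes\pi^*\OO(-1)\to\tilde M\to M\boxtimes\OO(1)\to0 .$$
It splits over the preimage of every affine open subset of $\PP^1$. Therefore $\mathcal G$
has a filtration with quotients
$$\ext^{m-j}W\otimes\bigl((\ext^jM\otimes L^q)\boxtimes\OO(2j-m)\bigr)$$
which is split locally on $\PP^1$. It follows that $\pi_*\mathcal G$ has a filtration with
quotients $\ext^{m-j}W\otimes Z_j(W,A_{qd})\otimes\OO(2j-m)$. Using the Leray spectral
sequence for the last step, we get
\begin{equation}\label{lower}
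\sum_j\binom Nj\binom N{m-j}(m-2j-1)\,\zeta_j=-\chi(\pi_*\mathcal G)
\leq h^1(\pi_*\mathcal G)\leq h^1(\mathcal G).
\end{equation}

Since $\dim\tilde X=n+1$, there is a subspace $U\subset\tilde W$ of dimension $n+2$ which
generates $\tilde L$. Let $M_U$ be the kernel of $U\otimes\OO_{\tilde X}\to\tilde L$. Then
$\tilde M/M_U\cong(\tilde W/U)\otimes\OO_{\tilde X}$. Hence $\mathcal G$ has a second
filtration, with quotients
$$\ext^{m-i}(\tilde W/U)\otimes\ext^iM_U\otimes F,\qquad 0\leq i\leq n+1 .$$
The sequences \eqref{wedge} for $M_U$ yield
\begin{align*}
h^1(\ext^iM_U\otimes F)
&\leq h^0(\ext^{i-1}M_U\otimes\tilde L\otimes F)+\binom{n+2}ih^1(F)\\
&\leq2^{n+2}\bigl(2h^0(L^{q+1})+h^1(L^q)\bigr)=O(N).
\end{align*}
As $\binom{2N-n-2}{m-i}\leq\binom{2N}m$, we obtain $h^1(\mathcal G)\leq O(N)\binom{2N}m$.
The claim follows from \eqref{lower}, because $\zeta_j\leq\dim A_{qd}=O(N)$ and
$\sum_j\binom Nj\binom N{m-j}=\binom{2N}m$.
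\end{proof}

\begin{Corollary}\label{window}
Fix $q\geq0$ and $\sigma>0$. Uniformly for $|p-p_0|\leq\sigma\sqrt N$ one has
$$\zeta_p(W,A_{qd})=\zeta_{p_0}(W,A_{qd})+O(\sqrt N)
\quad\text{and}\quad
\frac{k_{p,q}}{\binom Np}=\frac{k_{p_0,q}}{\binom N{p_0}}+O(\sqrt N).$$
\end{Corollary}

\begin{proof}
Apply Proposition \ref{slow} with $m=2p_0$ and combine the terms $j=p_0\pm u$. With
$w_u=\binom N{p_0-u}\binom N{p_0+u}/\binom{2N}{2p_0}$ we get
$$\sum_{u=1}^{p_0}2u\,w_u\,(\zeta_{p_0-u}-\zeta_{p_0+u})\leq CN .$$
By Lemma \ref{KK} the differences $\zeta_{p_0-u}-\zeta_{p_0+u}$ are non-negative and
non-decreasing in $u$. Let $u_0=\lceil\sigma\sqrt N\rceil+1$. By Stirling's formula there is
an $\varepsilon>0$, depending only on $\sigma$, such that $w_u\geq\varepsilon/\sqrt N$ for
$u\leq2u_0$ and large $d$. Keeping only the terms with $u_0\leq u<2u_0$ we find
$$2\varepsilon\sigma^2\sqrt N\,(\zeta_{p_0-u_0}-\zeta_{p_0+u_0})\leq CN .$$
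Together with Lemma \ref{KK} this proves the first estimate for $|p-p_0|\leq u_0$. The second
one follows from \eqref{koszul}, since $(N-p)/(p+1)=1+O(1/\sqrt N)$ and
$\dim A_{(q-1)d}=O(N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $b_q=k_{p_0,q}/\binom N{p_0}$ and $b=b_1+\dots+b_{n+1}$. By \eqref{koszul} we have
$b_q=O(N)$. Lemma \ref{rows}(a) and Corollary \ref{window} show that
$\beta_{p_0}=b\binom N{p_0}$ and
$$\beta_p=\bigl(b+O(\sqrt N)\bigr)\binom Np .$$
In view of \eqref{stirling} it suffices to prove that $b/\sqrt N\to\infty$.

We use Lemma \ref{euler} with $j=p_0$. Here $\theta=\frac12+O(1/N)$ and
$\binom N{p_0-q}=(1+O(1/N))\binom N{p_0}$. So Corollary \ref{window} and \eqref{hilbert} give
\begin{equation}\label{alternating}
\sum_{q=1}^{n+1}(-1)^qb_q=H(-1)+O(\sqrt N).
\end{equation}
Thus $b\geq|H(-1)|-O(d^{n/2})$. If $n$ is odd, then $H(-1)\sim c_nG_n(-1)d^n$. If $n$ is even
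and $c_{n-1}\neq0$, then $G_n(-1)=0$ and $H(-1)\sim c_{n-1}G_{n-1}(-1)d^{n-1}$. Since
$n-1>n/2$ for $n\geq4$, we get $b/\sqrt N\to\infty$ in both cases.
\end{proof}

The first step of this proof also applies to a single row.

\begin{Corollary}\label{criterion}
The conjecture of Ein, Erman and Lazarsfeld holds for the row $q$ if
$k_{p_0,q}\big/\bigl(\sqrt N\binom N{p_0}\bigr)\to\infty$.
\end{Corollary}

\section{The last row}
We now show that the normal law may fail for a single row.

\begin{Theorem}\label{false}
Let $X$ be smooth, and assume one of the following.
\begin{enumerate}
\item[(a)] $A$ is the Segre product of $K[x_0,x_1,x_2]$ with a standard graded domain, and
$n\geq4$. In this case let $\nu=n-2$.
\item[(b)] $H^{n-1}(\OO_X)=H^n(\OO_X)=0$ and $n\geq10$. In this case let
$\nu=n-2-\lceil(n+1)/4\rceil$.
\end{enumerate}
Then $\nu\geq n/2$, and there are a real number $\varepsilon>0$ and an integer $l\geq1$ with
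the following property. If $d$ runs through the multiples of $l$ and $p$ has position
$\tau>0$, then
$$k_{p,n}\geq k_{p_0,n}\,\exp\bigl(\varepsilon\tau d^{\,\nu-n/2}-\tau^2/2+o(1)\bigr).$$
In particular, the conjecture of Ein, Erman and Lazarsfeld is false for $q=n$.
\end{Theorem}

We will see that the row $q=n$ is exponentially small compared with $\binom Np$ near $p_0$.
By Lemma \ref{KK} this forces it to grow quickly there. It is convenient to average over $p$.
For a pairing and $0<\theta<1$ we set
$$z_\theta(V,B)=\sum_p\theta^p(1-\theta)^{v-p}\dim Z_p(V,B).$$
This is the expected value of $\zeta_\eta(V,B)$, where $\eta$ is binomially distributed with
parameters $v$ and $\theta$. Since $\eta\leq\lceil\theta v\rceil$ with probability at least
$1/2$, Lemma \ref{KK} gives
\begin{equation}\label{median}
\zeta_p(V,B)\leq2z_\theta(V,B)\qquad\text{for }p\geq\theta v .
\end{equation}

We write $t_+=\max\{t,0\}$. Part (b) of the following lemma is the argument of Green's
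vanishing theorem \cite[Theorem 3.a.1]{G}.

\begin{Lemma}\label{basic}
\begin{enumerate}
\item[(a)] For every pairing and every subspace $V'\subset V$ one has
$z_\theta(V,B)\leq z_\theta(V',B)$.
\item[(b)] If $V$ and $B$ are subspaces of a $K$-domain $T$, paired by multiplication, then
$\zeta_p(V,B)\leq(\dim B-p)_+$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Write $V=V'\oplus V''$ and decompose a cycle in $\ext^pV\otimes B$ according to the number
$j$ of factors from $V''$. The non-zero component with the largest $j$ lies in
$\ext^jV''\otimes Z_{p-j}(V',B)$. Hence
$$\dim Z_p(V,B)\leq\sum_j\binom{\dim V''}j\dim Z_{p-j}(V',B).$$
Multiply by $\theta^p(1-\theta)^{v-p}$ and sum over $p$.

(b) We may assume that $T$ is finitely generated. Choose general closed points
$P_1,\ldots,P_v$ of $\Spec T$. Then $V$ has a basis with $e_i(P_j)=\delta_{ij}$, and any $p$ of
the points impose $\min\{p,\dim B\}$ independent conditions on $B$. Let
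$\sum_Se_S\otimes f_S$ be a cycle and $j\in S$. Evaluating the coefficient of
$e_{S\setminus\{j\}}$ in its differential at $P_j$, we get $f_S(P_j)=0$. So each $f_S$ is
confined to a subspace of dimension $(\dim B-p)_+$.
\end{proof}

Next we cut a multigraded pairing into pieces by a degeneration. The way in which the pieces
are chosen resembles the use of mixed subdivisions for sparse resultants \cite{CE}.

\begin{Lemma}\label{cut}
Let $V\neq0$ and $B$ be graded subspaces of a $\ZZ^m$-graded $K$-algebra $T$. Let
$\xi\in\QQ^m$ and let $\gamma>0$ be rational. For $\mu\in\ZZ^m$ let $V(\mu)$ be the sum of
those non-zero components $V_\lambda$ for which the Euclidean distance from $\lambda$ to
$\xi+\gamma\mu$ is minimal. Then
$$z_\theta(V,B)\leq\sum_\mu z_\theta(V(\mu),B_\mu).$$
\end{Lemma}

\begin{proof}
We only consider pairs $(\lambda,\mu)$ with $V_\lambda\neq0$ and $B_\mu\neq0$, and call such a
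pair \emph{selected} if $V_\lambda\subset V(\mu)$. Put
$$w(\lambda,\mu)=\|\lambda-\xi\|^2+\gamma\|\mu\|^2 .$$
If $\lambda'+\mu'=\lambda+\mu$, then
$$w(\lambda',\mu')-w(\lambda,\mu)
=\|\lambda'-\xi-\gamma\mu\|^2-\|\lambda-\xi-\gamma\mu\|^2+\gamma\|\mu'-\mu\|^2 .$$
Hence a selected pair is the unique pair of minimal weight among all pairs with the same sum.
After multiplying $w$ by a positive integer we may assume that its values are integers. Let
$w(\kappa)$ be the minimal weight of a pair with sum $\kappa$.

For $t\in K$ define a pairing $\phi_t\colon V\otimes B\to T$ which on $V_\lambda\otimes B_\mu$
is the multiplication map times $t^{w(\lambda,\mu)-w(\lambda+\mu)}$. For $t\neq0$ it arises from
the given pairing by rescaling the components of $V$, $B$ and $T$. By semicontinuity,
$\dim Z_p(V,B)$ is at most the corresponding dimension for $\phi_0$.

Compose $\phi_0$ with the projection of $T$ onto the sum of the $T_{\lambda+\mu}$ with
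$(\lambda,\mu)$ selected. This can only enlarge the spaces of cycles. The resulting pairing
vanishes on $V_\lambda\otimes B_\mu$ unless $(\lambda,\mu)$ is selected, and different selected
pairs are mapped to different components of $T$. It is therefore the direct sum, over $\mu$, of
pairings on $V\otimes B_\mu$ which agree with the multiplication on $V(\mu)\otimes B_\mu$. Now
apply Lemma \ref{basic}(a).
\end{proof}

\begin{Lemma}\label{three}
Let $V'$ and $B'$ be non-zero subspaces of a $K$-domain with
$\dim B'\leq\frac{11}{10}\dim V'$. Let $P$ be a standard graded polynomial ring in $s\geq3$
variables, and let $a>b\geq0$. Then
$$z_{2/5}(P_a\otimes V',P_b\otimes B')\leq\dim(P_b\otimes B')\,\exp(-\dim V'/150).$$
\end{Lemma}

\begin{proof}
The space $P_a$ contains a monomial multiple of $P_{b+1}$, so by Lemma \ref{basic}(a) we may
assume that $a=b+1$. Apply Lemma \ref{cut} to the $\ZZ^s$-grading, with $\xi=0$ and $\gamma=1$.
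For a monomial $x^\mu$ of degree $b$ we have $B_\mu=x^\mu\otimes B'$ and
$V(\mu)=x^\mu P_1\otimes V'$. Hence $v=\dim V(\mu)$ satisfies $v\geq3\dim V'$ and
$\dim B'\leq(\frac25-\frac1{30})v$. Let $\eta$ be binomially distributed with parameters $v$
and $2/5$. By Lemma \ref{basic}(b) and Hoeffding's inequality \cite{H},
$$z_{2/5}(V(\mu),B_\mu)\leq\dim B'\cdot
\operatorname{Prob}\bigl(\eta\leq(\tfrac25-\tfrac1{30})v\bigr)
\leq\dim B'\cdot e^{-v/450}.$$
Summing over $\mu$ gives the claim.
\end{proof}

\begin{Lemma}\label{polynomial}
Let $S=K[x_0,\ldots,x_n]$ with $n\geq10$, and let $\nu=n-2-\lceil(n+1)/4\rceil$. There is an
$\varepsilon>0$ such that $z_{2/5}(S_d,S_{d-1})\leq\exp(-\varepsilon d^{\,\nu})$ for large $d$.
\end{Lemma}

\begin{proof}
Let $m=\lceil(n+1)/4\rceil$. Since $3m\leq n+1\leq4m$, we can divide the variables into $m$
groups of sizes $n_1,\ldots,n_m\in\{3,4\}$. This defines a $\ZZ^m$-grading on $S$. Fix a rational
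number $0<\gamma<1$ with $\gamma^n\geq10/11$, and let all coordinates of $\xi$ be equal to
$(d-\gamma(d-1))/m$.

Let $\mu\in\NN^m$ have coordinate sum $d-1$. Then $\xi+\gamma\mu$ has non-negative coordinates
with sum $d$. Rounding them suitably gives a point of $\NN^m$ with sum $d$ at distance at most
$\sqrt m$. Hence any $\lambda=\lambda(\mu)\in\NN^m$ with sum $d$ which is closest to
$\xi+\gamma\mu$ satisfies
\begin{equation}\label{large}
\lambda_j\geq\gamma\mu_j+\frac{(1-\gamma)d}{2m}\qquad\text{for }j=1,\ldots,m,
\end{equation}
provided $d$ is large. By Lemma \ref{cut} and Lemma \ref{basic}(a),
$$z_{2/5}(S_d,S_{d-1})\leq\sum_\mu z_{2/5}(S_{\lambda(\mu)},S_\mu).$$

Fix $\mu$. Since $\lambda$ has a larger sum than $\mu$, there is an $i$ with $\lambda_i>\mu_i$.
Let $P$ be the polynomial ring in the $i$-th group of variables. Write
$S_\lambda=P_{\lambda_i}\otimes V'$ and $S_\mu=P_{\mu_i}\otimes B'$, where $V'$ and $B'$ are
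components of the polynomial ring in the other variables. By \eqref{large},
$$\frac{\dim V'}{\dim B'}=\prod_{j\neq i}\;\prod_{t=1}^{n_j-1}\frac{\lambda_j+t}{\mu_j+t}
\geq\gamma^n\geq\frac{10}{11}.$$
Moreover $\sum_{j\neq i}(n_j-1)\geq n+1-m-3=\nu$. So \eqref{large} also gives
$\dim V'\geq\varepsilon'd^{\,\nu}$, with $\varepsilon'>0$ independent of $d$ and $\mu$. Lemma
\ref{three} now yields
$$z_{2/5}(S_d,S_{d-1})\leq\dim S_{d-1}\cdot\exp(-\varepsilon'd^{\,\nu}/150),$$
and $\dim S_{d-1}$ is a polynomial in $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{false}]
The inequality $\nu\geq n/2$ is clear in case (a). In case (b) one has $\nu=5,6$ for $n=10,11$,
and $\nu\geq3n/4-3\geq n/2$ for $n\geq12$. Let $B=H^0(\omega_X\otimes L)$. We first show that
there are $\varepsilon_1>0$ and $l\geq1$ such that
\begin{equation}\label{small}
z_{2/5}(W,B)\leq\exp(-\varepsilon_1d^{\,\nu})\qquad\text{for all large multiples $d$ of $l$.}
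\end{equation}

In case (a) we have $X=\PP^2\times Y$, where $Y$ is smooth of dimension $n-2$. With
$P=K[x_0,x_1,x_2]$,
$$W=P_d\otimes H^0(\OO_Y(d))\qquad\text{and}\qquad B=P_{d-3}\otimes H^0(\omega_Y(d)).$$
The two spaces of sections on $Y$ may be regarded as subspaces of the function field of $Y$.
Their dimensions are asymptotically equal and of order $d^{n-2}$. So Lemma \ref{three} gives
\eqref{small} with $l=1$.

In case (b) choose $l$ such that $H^i(\OO_X(jl))=0$ for all $i,j>0$. General forms of degree
$l$ define a finite map $f\colon X\to\PP^n=\Proj S$ with $f^*\OO(1)=\OO_X(l)$. The vector bundle
$\mathcal E=f_*\OO_X$ satisfies $H^i(\mathcal E(n-i))=0$ for $1\leq i\leq n$; for $i=n$ this is
the hypothesis $H^n(\OO_X)=0$. Thus $\mathcal E$ is $n$-regular, and $\mathcal E(n)$ is generated
by global sections. Dualizing, we get an embedding
$$f_*\omega_X\cong\mathcal E^*(-n-1)\subset\OO(-1)^r$$
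for some $r$. For $d=le$ we have $S_e\subset W$ and $B=H^0(f_*\omega_X(e))$. Hence
$$z_{2/5}(W,B)\leq z_{2/5}(S_e,B)\leq r\,z_{2/5}(S_e,S_{e-1}),$$
and \eqref{small} follows from Lemma \ref{polynomial}.

In both cases $H^{n-1}(\OO_X)=H^n(\OO_X)=0$; in case (a) this is the K\"unneth formula. Put
$s=N-1-n-p$ and $s_0=N-1-n-p_0$, and write $\zeta_j=\zeta_j(W,B)$. By Lemma \ref{rows}(b),
$$k_{p,n}=\zeta_s\binom Ns\qquad\text{and}\qquad k_{p_0,n}=\zeta_{s_0}\binom N{s_0}.$$
From \eqref{median} and \eqref{small} we get $\zeta_{s_0}\leq\exp(-\varepsilon_1d^{\,\nu}/2)$ for
large $d$. Since $\tau>0$ we have $s<s_0$, and Lemma \ref{KK} gives
$$\zeta_s\geq\zeta_{s_0}^{\,s/s_0}
\geq\zeta_{s_0}\exp\Bigl(\frac{\varepsilon_1d^{\,\nu}}2\cdot\frac{s_0-s}{s_0}\Bigr).$$
Now $(s_0-s)/s_0\sim\tau/\sqrt{c_nd^n}$ and $\binom Ns/\binom N{s_0}\to e^{-\tau^2/2}$. This
proves the inequality of the theorem with $\varepsilon=\varepsilon_1/(4\sqrt{c_n})$.

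The conjecture would imply that $k_{p_0,n}\neq0$ for large $d$ and that
$k_{p,n}/k_{p_0,n}\to e^{-\tau^2/2}$. As $\nu\geq n/2$, this contradicts the inequality.
\end{proof}

\section{Applications}
In dimensions two and three the lemmas of Section 3 leave only one row of significant size, so
that the Hilbert series determines its leading term. We begin with an estimate which is valid
in every dimension.

\begin{Proposition}\label{outer}
Let $n\geq2$ and let $F$ be a line bundle on $X$. Then
$$\zeta_p\bigl(W,H^0(F\otimes L)\bigr)=O(d^{\,n-1/2})$$
uniformly for $p\geq(2^{1-n}-d^{-1/2})N$.
\end{Proposition}

\begin{proof}
Let $\theta=2^{1-n}-d^{-1/2}$. Choose a Noether normalization $S=K[x_0,\ldots,x_n]\subset A$
generated by linear forms, and let $f\colon X\to\PP^n$ be the corresponding finite map. The
torsion-free sheaf $f_*F$ embeds into $\OO(c)^r$ for some integers $c,r\geq0$. By
\eqref{median} and Lemma \ref{basic}(a) it suffices to show that
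$z_\theta(S_d,S_{d+c})=O(d^{\,n-1/2})$.

Grade $S$ by the exponents of $x_2,\ldots,x_n$, and apply Lemma \ref{cut} to $V=S_d$ and
$B=S_{d+c}$ with $\gamma=1$ and $\xi=(\frac12,\ldots,\frac12)$. There are $O(d^{n-1})$ degrees
$\mu\in\NN^{n-1}$ with $B_\mu\neq0$, so it is enough to prove that
$z_\theta(V(\mu),B_\mu)=O(\sqrt d)$ uniformly in $\mu$. Let $|\mu|$ be the coordinate sum of
$\mu$. Then $b=\dim B_\mu=d+c-|\mu|+1$. If $|\mu|>d-n+1$, then
$z_\theta(V(\mu),B_\mu)\leq b\leq c+n$. Otherwise $V(\mu)$ is the sum of the $V_\lambda$ with
$\lambda\in\mu+\{0,1\}^{n-1}$, and its dimension $v$ satisfies
$$2^{n-1}(d-|\mu|-n+2)\leq v\leq2^{n-1}(d+1).$$
Thus $(b-\theta v)_+=O(\sqrt d)$. A binomial variable with parameters $v$ and $\theta$ has mean
$\theta v$ and variance at most $v$. Therefore Lemma \ref{basic}(b) gives
$z_\theta(V(\mu),B_\mu)\leq(b-\theta v)_++\sqrt v=O(\sqrt d)$.
\end{proof}

\begin{Theorem}\label{low}
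Let $X$ be smooth and let $\theta=j/N$ stay in a compact subset of $(0,1)$.
\begin{enumerate}
\item[(a)] If $n=2$, then
\begin{align*}
k_{j-1,1}&=N\binom Nj\Bigl(\theta(1-\theta)(1-2\theta)_++O(d^{-1/2})\Bigr),\\
k_{j-2,2}&=N\binom Nj\Bigl(\theta(1-\theta)(2\theta-1)_++O(d^{-1/2})\Bigr).
\end{align*}
\item[(b)] If $n=3$ and $\frac14\leq\theta\leq\frac34$, then
$$k_{j-2,2}=N\binom Nj\Bigl(\theta(1-\theta)\bigl(6\theta(1-\theta)-1\bigr)+O(d^{-1/2})\Bigr),$$
while $k_{j-q,q}=N\binom Nj\,O(d^{-1/2})$ for $q\neq2$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Call the row $q$ negligible if $k_{j-q,q}=N\binom Nj\,O(d^{-1/2})$. The row $0$ is negligible,
and so are the rows $q>n$ by Lemma \ref{rows}(a). Since $k_{j-1,1}\leq\dim Z_{j-1}(W,W)$,
Proposition \ref{outer} with $F=\OO_X$ shows that the row $1$ is negligible for
$\theta\geq2^{1-n}$. By Lemma \ref{rows}(b) and Proposition \ref{outer} with $F=\omega_X$, the
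row $n$ is negligible for $\theta\leq1-2^{1-n}$.

In each of the cases of the theorem at most one row remains. It is determined by Lemma
\ref{euler} and \eqref{hilbert}, which give
$$\sum_q(-1)^qk_{j-q,q}
=N\binom Nj\Bigl(G_n\Bigl(\frac{-\theta}{1-\theta}\Bigr)+O(1/d)\Bigr).$$
At $t=-\theta/(1-\theta)$ the functions $G_2(t)=t(1+t)/(1-t)^3$ and
$G_3(t)=t(1+4t+t^2)/(1-t)^4$ have the values $\theta(1-\theta)(2\theta-1)$ and
$\theta(1-\theta)(6\theta(1-\theta)-1)$.
\end{proof}

Letting $\theta$ tend to $1/2$ in part (b) and using Stirling's formula, we obtain

\begin{Corollary}
Let $X$ be a smooth threefold. Then the conjecture of Ein, Erman and Lazarsfeld holds for
$q=2$. If $p$ has position $\tau$, then
$$\beta_p\sim k_{p,2}\sim2^{N-3}\sqrt{2N/\pi}\;e^{-\tau^2/2}.$$
\end{Corollary}

For polynomial rings there is a similar, less explicit, statement in higher dimension.

\begin{Corollary}
Let $A=K[x_0,\ldots,x_n]$. For every $q$ the quotient
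$k_{p_0,q}\big/\bigl(N\binom N{p_0}\bigr)$ converges. If $n$ is odd, then the conjecture of Ein,
Erman and Lazarsfeld holds for at least one $q\in\{1,\ldots,n\}$.
\end{Corollary}

\begin{proof}
Fix $q\geq0$ and put $g(d)=z_{1/2}(A_d,A_{qd})/d^n$. Fix $e\geq1$, write $d=me+t$ with
$0\leq t<e$, and assume that $m>qe$. Let $S=K[x_0^m,\ldots,x_n^m]$, graded by $\deg x_i^m=1$.
The space $A_d$ contains a monomial multiple of $S_e$. The $S$-module $A$ is free on the
monomials $x^\mu$ with $0\leq\mu_i<m$. Exactly $m^n$ of them have degree congruent to $qd$ modulo
$m$, and $A_{qd}$ is the direct sum of the corresponding spaces $x^\mu S_{(qd-|\mu|)/m}$. The
integers $(qd-|\mu|)/m$ are at most $qe$, and multiplication by a monomial embeds $S_i$ into
$S_{qe}$ for $i\leq qe$. Hence Lemma \ref{basic}(a) gives
$$z_{1/2}(A_d,A_{qd})\leq m^nz_{1/2}(S_e,S_{qe}).$$
So $g(d)\leq g(e)$ for all large $d$. Since $e$ was arbitrary, $g(d)$ converges.

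By Corollary \ref{window}, Chebyshev's inequality and the bound $\zeta_p(W,A_{qd})=O(N)$, we
have $z_{1/2}(W,A_{qd})=\zeta_{p_0}(W,A_{qd})+o(N)$. The first claim now follows from
\eqref{koszul}. The limit for $q=n+1$ is zero by Lemma \ref{rows}(a). By \eqref{alternating}
the alternating sum of the limits is $G_n(-1)$. If $n$ is odd, one of them is therefore
positive, and Corollary \ref{criterion} applies.
\end{proof}

Thus for $\PP^n$ with odd $n\geq11$ the conjecture is true for one row and false for another.

\section{Semigroup rings}
For semigroup rings the main result becomes a statement about simplicial homology. Let
$\Lambda=\bigcup_{i\geq0}\Lambda_i$ be a normal affine semigroup of rank $n+1$ which is graded
and generated by $\Lambda_1$. The $d$-th Veronese subring of $K[\Lambda]$ is the semigroup ring
of $\Lambda^{(d)}=\bigcup_{i\geq0}\Lambda_{id}$. For $\lambda\in\Lambda^{(d)}$ let
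$\Sigma_\lambda$ be the squarefree divisor complex, whose faces are the subsets
$F\subset\Lambda_d$ with $\lambda-\sum_{\mu\in F}\mu\in\Lambda^{(d)}$. By \cite{BH},
$$\beta_p=\sum_{\lambda\in\Lambda^{(d)}}\dim_K\tilde H_{p-1}(\Sigma_\lambda;K).$$

\begin{Corollary}
Let $n\geq1$, $n\neq2$, and $N=|\Lambda_d|$. If $p$ has position $\tau$, then
$$\frac{\sum_\lambda\dim_K\tilde H_{p-1}(\Sigma_\lambda;K)}
{\sum_\lambda\dim_K\tilde H_{p_0-1}(\Sigma_\lambda;K)}\longrightarrow e^{-\tau^2/2}.$$
\end{Corollary}

\begin{proof}
The Hilbert polynomial of $K[\Lambda]$ is the Ehrhart polynomial of the convex hull of
$\Lambda_1$ with respect to the lattice $\ZZ\Lambda$. Its coefficient $c_{n-1}$ is half the sum of
the relative volumes of the facets, hence positive. So Theorem \ref{main} applies.
\end{proof}

\end{document}
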